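\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Dynamics of braided scalar fields: from scaling to acceleration without superluminality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noncanonical scalar field with a single exponential potential can scale with radiation and then be driven to acceleration by the onset of matter domination. For $k$-essence a no-go theorem shows that its perturbations must then travel faster than light. It is proved here that an arbitrarily small Galileon correction removes this obstruction. Smooth Lagrangians are constructed which are free of ghosts, gradient instabilities and superluminal propagation on every expanding flat Friedmann background with the field rolling down the potential. With radiation alone they have a stable scaling solution whose energy fraction is as small as desired. With any amount of dust every solution converges to an accelerated attractor, where the field is exactly canonical. For initial data in the basin of the scaling solution, the onset of acceleration is set by matter-radiation equality. The tuning required in the Lagrangian is discussed.
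\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe \cite{SN} is well described by a cosmological constant. This description does not explain why dark energy has become important only recently. One reason for replacing the constant with a scalar field is the hope that the dynamics might select this epoch, without a careful choice of initial conditions.

Scaling solutions are the natural starting point. On these solutions the field keeps a fixed fraction of the total energy, and nearby initial data are forgotten. A canonical field with an exponential potential has them \cite{CLW}, but nucleosynthesis requires a steep potential \cite{Bean} while acceleration requires a flat one. The noncanonical Lagrangians with scaling solutions were identified in \cite{Piazza}. Tamanini \cite{Tamanini} studied two of them, with square and square root kinetic corrections. In neither model do a scaling solution and an accelerated attractor belong to the same phase space, and the second model also has unstable perturbations.

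Other Lagrangians of the same class do combine the two regimes. In the $k$-essence scenario of Armendariz-Picon, Mukhanov and Steinhardt \cite{AMS} the field scales with radiation, is unable to scale with dust, and is thus pushed towards acceleration by matter-radiation equality. However, Bonvin, Caprini and Durrer \cite{BCD} proved that every such model passes through a stage with superluminal speed of sound. Kang, Vanchurin and Winitzki \cite{KVW} extended this no-go theorem to all factorized $k$-essence Lagrangians. Superluminality need not produce causal paradoxes \cite{KVW,BMV}, but it obstructs a standard ultraviolet completion \cite{Adams}. The original models also have a small basin of attraction \cite{MCL}.

Kinetic gravity braiding \cite{DPSV,KYY} extends $k$-essence by a term proportional to $\Box\phi$, without adding degrees of freedom. Its scaling Lagrangians are known \cite{GA,FKNT}. Sequences from scaling to acceleration have been obtained with a second exponential \cite{AFNT} or with a direct coupling to matter \cite{FKNT}, and braiding has recently been used to cross the phantom barrier \cite{Tsujikawa,Naidoo}. Braided fields, though, tend to be superluminal somewhere in their phase space when matter is present \cite{ESV,BS}. To our knowledge it has not been determined whether the no-go theorem extends to them.

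This paper shows that it does not. We construct minimally coupled models with one field and one exponential in which a radiation scaling solution is followed by a matter era and then by acceleration. The field is stable and never superluminal. This holds on the whole expanding phase space with $\dot\phi\geq0$, and not only along one trajectory. The braiding can be arbitrarily weak and vanishes identically at late times. The triggering mechanism is that of \cite{AMS}; what is new is its realization with $0<c_s^2\leq1$, together with a proof of the global behavior. All the results are analytical.

The material is arranged as follows. Sec.~\ref{sec:unbraided} fixes the notation and recalls the obstruction for unbraided fields. Sec.~\ref{sec:braided} introduces the braiding and derives two stability criteria. The main result is stated in Sec.~\ref{sec:model}, where the Lagrangian is constructed and its stability is proved. Its cosmological dynamics is determined in Sec.~\ref{sec:dynamics}, and Sec.~\ref{sec:concl} discusses the outcome and its limits.

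\section{The unbraided scalar field}
\label{sec:unbraided}

In reduced Planck units and with signature $(-,+,+,+)$, the action is
\begin{align}
S=\int d^4x\sqrt{-g}\left[\frac R2+\mathcal L_\phi+\mathcal L_m\right].
\end{align}
We work on a flat Friedmann-Robertson-Walker (FRW) background, with $H=\dot a/a$ and $N=\ln a$. Matter is a perfect fluid with density $\rho\geq0$ and pressure $w\rho$. Stability will be studied for any $0\leq w\leq1$. For the dynamics we take a mixture of radiation and dust, so that
\begin{align}
w=\frac{1-\zeta}{3}\,,\qquad \zeta=\frac{\rho_{\rm dust}}{\rho}=\frac{a}{a+a_{\rm eq}}\,,\qquad \frac{d\zeta}{dN}=\zeta(1-\zeta)\,.
\label{zeta}
\end{align}

The scaling Lagrangians of \cite{Piazza,Tamanini} are
\begin{align}
\mathcal L_\phi=Vf(Y)\,,\qquad Y=\frac XV\,,\qquad X=-\frac12\partial_\mu\phi\,\partial^\mu\phi\,,\qquad V=V_0e^{-2\phi}\,.
\label{Lk}
\end{align}
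Any other nonzero slope can be absorbed in $\phi$ and $f$. The constant $V_0$ is removed by a shift of $\phi$, so it sets no energy scale. Using $V^{-1/2}$ as the field brings (\ref{Lk}) to the form considered in \cite{AMS,BCD}.

We use the dimensionless variables
\begin{align}
u=\frac{H}{\sqrt V}\,,\qquad v=\frac{\dot\phi}{\sqrt V}\,,\qquad M=\frac\rho V\,,
\end{align}
and write $P(v)=f(v^2/2)$. A prime denotes $d/dv$. With $\Pi=P'$, $E=vP'-P$ and $e=P''$, the field has energy density $VE$ and pressure $VP$. The Friedmann constraint is $3u^2=M+E$, and the remaining equations are
\begin{align}
\frac{du}{dN}=v-\frac32(1+w_{\rm eff})u\,,\qquad \frac{dv}{dN}=\frac{2E-3u\Pi}{ue}\,,\qquad w_{\rm eff}=\frac{wM+P}{3u^2}\,.
\label{sys0}
\end{align}
The field is not a ghost if $e>0$, and its speed of sound is $c_s^2=\Pi/(ve)$. As in \cite{AMS}, it is useful to introduce
\begin{align}
r=\frac{3\Pi^2}{4E}\,,\qquad r'=\frac{3\Pi e}{4E^2}\,(E-P)\,.
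\label{r}
\end{align}

We now recall the obstruction found in \cite{BCD}. Suppose that $e>0$ and $0<c_s^2\leq1$. Then $P$ is increasing and $\Pi/v$ is nondecreasing. At a critical point of (\ref{sys0}) with $v>0$ the energy fraction of the field is $\Omega_\phi=E/(3u^2)=\Pi/(2u)=r$, and
\begin{align}
\frac\Pi v=\frac{4\,\Omega_\phi}{3(1+w_{\rm eff})}\,.
\end{align}
A radiation scaling solution therefore has $P>0$ and $\Pi/v<1$. An accelerated, field dominated solution has $P<0$ and $\Pi/v>2$. The values of $P$ place the accelerated solution at smaller $v$, while the values of $\Pi/v$ place it at larger $v$. Hence no choice of $f$ allows both.

\section{The braided scalar field}
\label{sec:braided}

We enlarge (\ref{Lk}) to the braided scaling Lagrangian \cite{GA,FKNT}
\begin{align}
\mathcal L_\phi=Vf(Y)-G(Y)\,\Box\phi\,,\qquad b(v)=2Y\frac{dG}{dY}\,.
\label{L}
\end{align}
The function $b$ measures the braiding, and $b\propto v^2$ is the cubic Galileon term $(X/V)\Box\phi$. In terms of the time $d\tau=\sqrt V\,dt$, the energy density and pressure \cite{DPSV,KYY} become
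\begin{align}
\rho_\phi=V\left(vP'-P-v^2b+3uvb\right),\qquad p_\phi=V\left(P-b\,\frac{dv}{d\tau}\right).
\label{rhop}
\end{align}
The equations simplify if we set $\Theta=u-vb/2$ and $k=1-3b/2$, and extend the previous definitions to
\begin{align}
E&=vP'-P-v^2b+\tfrac34v^2b^2\,,\qquad \Pi=P'-2vb+\tfrac32vb^2\,,\nonumber\\
e&=P''-2b-vb'+\tfrac32b\,(b+vb')\,.
\label{defs}
\end{align}
We keep the definition $r=3\Pi^2/(4E)$. These functions satisfy
\begin{align}
E'=ve\,,\qquad \Pi'=e-kvb'\,,
\label{EPi}
\end{align}
and
\begin{align}
P=v\Pi-E+v^2b-\tfrac34v^2b^2\,.
\label{PfromE}
\end{align}
Conversely, let $b,e,E,\Pi$ be any functions obeying (\ref{EPi}). Differentiating (\ref{PfromE}) then gives back (\ref{defs}). We may thus specify a model through (\ref{EPi}).

The Friedmann constraint, the acceleration equation and the conservation of matter read
\begin{align}
3\Theta^2&=M+E\,,\label{fried}\\
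2\frac{du}{d\tau}&=2uv-3u^2-wM-P+b\,\frac{dv}{d\tau}\,,\label{acc}\\
\frac{dM}{d\tau}&=\left[2v-3(1+w)u\right]M\,.\label{cons}
\end{align}
By (\ref{PfromE}) and (\ref{fried}), Eq.~(\ref{acc}) is equivalent to
\begin{align}
2\frac{d\Theta}{d\tau}=2k\Theta v-(1+w)M-v\Pi-vb'\frac{dv}{d\tau}\,.
\label{Theta}
\end{align}
Differentiating (\ref{fried}) and using (\ref{cons}) and (\ref{Theta}) gives the scalar field equation
\begin{align}
q\,\frac{dv}{d\tau}=F\,,\qquad q=e+3\Theta b'\,,\qquad F=2kE-3\Theta\Pi-\tfrac32(1-w)bM\,.
\label{veq}
\end{align}
Our models will have $E>\frac34v^2b^2$. Then $|\Theta|>vb/2$, so $H$ and $\Theta$ have the same sign. The expanding states with $\dot\phi\geq0$ therefore form the phase space
\begin{align}
v\geq0\,,\qquad \Theta\geq\Theta_m(v)\equiv\sqrt{E/3}\,.
\label{space}
\end{align}

As shown in the Appendix, the field is not a ghost if $q>0$, and its speed of sound is
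\begin{align}
c_s^2=\frac{\Pi+4\Theta b+b'\,dv/d\tau}{vq}\,.
\label{cs}
\end{align}
Gravitational waves travel at the speed of light. We call a state {\it viable} if $q>0$ and $0<c_s^2\leq1$. Inserting (\ref{veq}) in (\ref{cs}) gives $c_s^2=\mathcal N/(vq^2)$, where
\begin{align}
\mathcal N=\Pi e+2kEb'+4\Theta be+bb'\left[12\Theta^2-\tfrac32(1-w)M\right].
\label{N1}
\end{align}
When $\Pi>0$ we also define
\begin{align}
\Theta_0=\frac{2kE}{3\Pi}=\frac{k}{\sqrt r}\,\Theta_m\,,\qquad z=e+3\Theta_0b'\,.
\label{z}
\end{align}
In these terms
\begin{align}
q&=z+3(\Theta-\Theta_0)b'\,,\qquad F=-3\Pi(\Theta-\Theta_0)-\tfrac32(1-w)bM\,,\label{qF}\\
\mathcal N&=z(\Pi+4\Theta b)+bb'\left[12\Theta(\Theta-\Theta_0)-\tfrac32(1-w)M\right].\label{N2}
\end{align}

Unlike in $k$-essence, the speed of sound now depends on the density and pressure of matter. The following criteria control all these states at once. Fix $v>0$ and suppose that
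\begin{align}
E>0\,,\qquad \Pi>0\,,\qquad vb'\geq2b\geq0\,.
\label{hyp}
\end{align}
Then every state with $\Theta\geq\Theta_m$ and $0\leq w\leq1$ is viable in each of two cases.
\begin{itemize}
\item {\it Criterion I}: $e>0$ and $\Pi e+2Eb'\leq ve^2$.

Here $q>0$ is immediate. Eq.~(\ref{N1}) can be written as
\begin{align*}
\mathcal N=\Pi e+2Eb'+4\Theta be+bb'\left[12\Theta^2-3E-\tfrac32(1-w)M\right].
\end{align*}
By (\ref{fried}) the bracket lies between $3\Theta^2$ and $12\Theta^2$. Using $2b\leq vb'$ we obtain
\begin{align*}
0<\mathcal N\leq ve^2+2v\Theta eb'+6v\Theta^2b'^2\leq vq^2\,.
\end{align*}

\item {\it Criterion II}: $\Theta_0\leq\Theta_m/3$, and either $z=0$ with $b>0$, or $z>0$ with $v(z+2\Theta_mb')\geq\Pi$.

Let $d=\Theta-\Theta_0$, so that $d\geq2\Theta/3$ and $q=z+3db'>0$. Since $M\leq3\Theta^2$, the bracket in (\ref{N2}) is at least $8\Theta^2-\frac92\Theta^2$, and hence $\mathcal N>0$. The same bracket is at most $18d^2$, so the last term of (\ref{N2}) is at most $9vd^2b'^2$. It follows that
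\begin{align*}
vq^2-\mathcal N\geq z\left(vz+6vdb'-4\Theta b-\Pi\right)\geq z\left[v(z+2\Theta b')-\Pi\right]\geq0\,.
\end{align*}
\end{itemize}

The case $z=0$ is the one that evades the no-go theorem. There the inertia $q$ is supplied entirely by the braiding. Both $\mathcal N$ and $vq^2$ are then quadratic in $b$ and $b'$, so $c_s^2$ stays below one however small the braiding is.

\section{Square root and Galileon corrections}
\label{sec:model}

We can now state the main result. Let $-1<w_C<-1/3$, $0<\epsilon<1$ and $T>1$ be given, together with a compact set $K$ of initial data in the region $u>0$, $v>1$. For every sufficiently small $\eta>0$ there are $C^\infty$ functions $f$ and $G$, with $0\leq b\leq\eta v^2$, for which the Lagrangian (\ref{L}) has the following properties.
\begin{enumerate}
\item[(a)] Every expanding flat FRW state with $\dot\phi\geq0$, $\rho\geq0$ and $0\leq w\leq1$ is viable.
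\item[(b)] With radiation alone there is a stable scaling solution, Point~$B$, with $0<\Omega_\phi<\epsilon$. Its basin of attraction contains $K$.
\item[(c)] If any dust is present, every expanding solution with $\dot\phi\geq0$ exists for all future times. It converges to a field dominated solution, Point~$C$, with $w_{\rm eff}=w_C$. After a finite time the field is exactly canonical.
\item[(d)] As a function of $a/a_{\rm eq}$, there is a unique solution $\Gamma$ with dust which starts from Point~$B$. Solutions with data in $K$ at $a=a_i$ converge to $\Gamma$ as $a_i/a_{\rm eq}\to0$, uniformly on compact intervals of $a/a_{\rm eq}$.
\item[(e)] Along $\Gamma$ one has $\Omega_\phi<\epsilon$ for all $a\leq Ta_{\rm eq}$.
\end{enumerate}
This section builds the model and proves (a). The other properties are proved in Sec.~\ref{sec:dynamics}. We first join two unbraided Lagrangians by a pure square root term, and then add the braiding.

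At large $v$ we use both the kinetic corrections studied in \cite{Tamanini}:
\begin{align}
P_+=\delta\left[(v-1)^2+\xi v^4\right],\qquad 0<\xi\leq\tfrac14\,,\qquad \Omega_B\equiv\delta(1+16\xi)\,,
\label{Pplus}
\end{align}
where $\delta>0$ is small enough that $14\,\Omega_B<\epsilon$. For this function
\begin{align}
E_+&=\delta(v^2-1+3\xi v^4)\,,& vP_+''-P_+'&=\delta(2+8\xi v^3)\,,\nonumber\\
E_+-3P_+&=2\delta(v-1)(2-v)\,,& E_+-P_+&=2\delta(v-1+\xi v^4)\,.
\label{plusid}
\end{align}
Let $v_*$ be the positive zero of $E_+$, so that $2/3\leq v_*^2<1$. We have $v_*P_+'(v_*)=P_+(v_*)>0$ and $P_+''>0$. Thus $P_+$ and $P_+'$ are positive for $v\geq v_*$, and $0<c_s^2<1$ there.

By (\ref{r}) and (\ref{plusid}), $r$ decreases from $+\infty$ at $v_*$ until $E_+=P_+$, which happens before $v=1$. It then increases, and $r(2)=\Omega_B<1$. For any $r_0>9$ there is therefore a unique $v_1\in(v_*,1)$ with
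\begin{align}
r(v_1)=r_0\,,\qquad E_+(v_1)<P_+(v_1)\,.
\end{align}
Write $E_1=E_+(v_1)$ and $\Pi_1=P_+'(v_1)$. Note that $E_1\to0$ as $r_0\to\infty$.

At small $v$ we want a canonical field. Define $\hat P$ by
\begin{align}
\hat P(0)=-1\,,\qquad \hat P'(0)=0\,,\qquad \hat P''=Z+j(v)\,,\qquad Z=\frac{4}{3(1+w_C)}>2\,,
\end{align}
where $j$ is smooth, nondecreasing and unbounded, and vanishes on an interval $[0,\hat v_a]$. Since $\hat P''$ is nondecreasing, $0<\hat P'\leq v\hat P''$ for $v>0$. The difference $\hat E-\hat P$ starts at $2$ and has derivative $v\hat P''-\hat P'\geq0$, so $r$ is increasing. For $j=0$ the function $r$ would tend to $3Z/2>3$, and we choose $\hat v_a$ so that $r(\hat v_a)>1$. Moreover $r\to\infty$, because $\hat E\leq1+v\hat P'$ and $\hat P'/v\to\infty$.

Take $r_0>\max\{9,r(\hat v_a)\}$, and let $\hat v_0$ be the point where $\hat P$ has $r=r_0$. The rescaling
\begin{align}
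P_-(v)=s^2\hat P(v/s)\,,\qquad s=\Pi_1/\hat P'(\hat v_0)\,,\qquad v_a=s\hat v_a\,,\qquad v_0=s\hat v_0
\end{align}
preserves the values of $r$, and gives $P_-'(v_0)=\Pi_1$ and $E_-(v_0)=E_1$. Since $E_->P_-$ at $v_0$ and $E_+<P_+$ at $v_1$, we have $v_0\Pi_1<2E_1<v_1\Pi_1$. Thus $v_0<v_1$, and the line $\Pi_1v-E_1$ is tangent to $P_-$ at $v_0$ and to $P_+$ at $v_1$.

This line is the Lagrangian $\Pi_1\sqrt{2XV}-E_1V$. It describes a cuscuton \cite{ACG}, whose speed of sound is infinite. All the superluminality required by the no-go theorem has been collected in the interval $[v_0,v_1]$, where a Galileon term will now remove it.\footnote{A different combination of cuscuton and Galileon terms is studied in \cite{PM}.}

Fix a smooth nondecreasing function $\vartheta(x)$, equal to $0$ for $x\leq0$ and to $1$ for $x\geq1$, with $d\vartheta/dx\geq1$ on $[1/3,2/3]$. Set
\begin{align}
b=\frac\eta2v^2\left[\vartheta\!\left(\frac{v-v_0}{\Delta}\right)+\vartheta\!\left(\frac{v-v_1}{\Delta}\right)\right],\qquad \Delta=\frac\eta L\,,\qquad L=\frac{2\Pi_1}{v_0^3\sqrt{E_1/3}}\,.
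\label{b}
\end{align}
This is a cubic Galileon term whose coefficient rises in two steps of width $\Delta$. The second step ends at $v_2=v_1+\Delta$, and $v_2<1$ for small $\eta$. Since $b/v^2$ is nondecreasing, $vb'\geq2b\geq0$ everywhere.

Let $0\leq\omega(v)\leq1$ be a smooth cutoff. It equals $1$ on $[v_0+2\Delta/3,\,v_1+\Delta/3]$ and vanishes outside $(v_0+\Delta/3,\,v_1+2\Delta/3)$. We put $P=P_-$ for $v\leq v_0$, and continue $E$ and $\Pi$ to larger $v$ by solving (\ref{EPi}) with
\begin{align}
e=(1-\omega)\,\bar e-\omega\,\frac{2kEb'}{\Pi}\,,\qquad
\bar e=\begin{cases}P_-''& \text{for } v\leq v_0+\Delta\,,\\[2pt] P_+''-4\eta v^2+\frac92\eta^2v^4& \text{for } v\geq v_1\,.\end{cases}
\label{e}
\end{align}
The function $\bar e$ is not needed between the steps, where $\omega=1$. Eq.~(\ref{PfromE}) then defines $P$.

From now on $O(\eta)$ refers to $\eta\to0$ with the other parameters fixed. Suppose that $E$ and $\Pi$ are within a factor two of $E_1$ and $\Pi_1$. The right hand sides of (\ref{EPi}) are then $O(1)$ on the two steps, whose width is $O(\eta)$, and they are $O(\eta)$ between the steps. For small $\eta$ the solution therefore cannot leave this range, and
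\begin{align}
E=E_1+O(\eta)\,,\qquad \Pi=\Pi_1+O(\eta)\qquad\text{on } [v_0,v_2]\,.
\label{close}
\end{align}
For $v\geq v_2$ we have $b=\eta v^2$, and comparing (\ref{e}) with (\ref{defs}) gives $P''=P_+''$. By (\ref{close}), $P=P_++\alpha+\beta v$ there, with constants $\alpha,\beta=O(\eta)$. Up to a total derivative, the two ends of the Lagrangian are
\begin{align}
\mathcal L_\phi&=ZX-s^2V &&(v\leq v_a)\,,\label{Llow}\\
\mathcal L_\phi&=2\delta X+(\delta+\alpha)V-(2\delta-\beta)\sqrt{2XV}+4\delta\xi\frac{X^2}{V}-\eta\frac XV\Box\phi &&(v\geq v_2)\,.\label{Lhigh}
\end{align}
We use (\ref{Llow}) also for $X<0$. Both $f$ and $G$ are then smooth for all real $Y$.

To prove (a) we go through the ranges of $v$. On $[v_0,v_2]$, Eq.~(\ref{close}) and $r_0>9$ give (\ref{hyp}) and $0<\Theta_0<\Theta_m/3$ for small $\eta$. From (\ref{z}) and (\ref{e}) we also have
\begin{align}
z=(1-\omega)(\bar e+3\Theta_0b')\geq0\,.
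\end{align}
\begin{itemize}
\item {\it Below the first step}. Here $b=0$, $q=P_-''>0$ and $c_s^2=P_-'/(vP_-'')\in(0,1]$. At $v=0$ the field is canonical and $c_s^2=1$.
\item {\it First third of the first step}. Here $\omega=0$, so $z\geq P_-''$. Also $\Pi'\leq P_-''$ by (\ref{EPi}). Hence $\Pi\leq P_-'\leq vP_-''\leq vz$, and Criterion~II applies.
\item {\it Middle third of either step}. Eq.~(\ref{b}) gives $b'\geq Lv_0^2/2$. Hence $2v\Theta_mb'\geq2\Pi_1+O(\eta)>\Pi$. Wherever $z=0$ we have $b>0$, so Criterion~II applies.
\item {\it Between the two middle thirds}. Here $z=0$ and $b>0$, and Criterion~II applies.
\item {\it Last third of the second step}. Here $z\geq\bar e$, and $v\bar e-\Pi=\delta(2+8\xi v_1^3)+O(\eta)>0$. Criterion~II applies again.
\item {\it Above the second step}. Criterion~I holds for all $v\geq v_2$, by the estimates in the Appendix.
\end{itemize}
Finally, $E>\frac34v^2b^2$ holds for $v\leq v_2$ by (\ref{close}), and for $v\geq v_2$ by the Appendix. So (\ref{space}) contains all the expanding states with $\dot\phi\geq0$, and (a) is proved.

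\section{From scaling to acceleration}
\label{sec:dynamics}

Since $q>0$ and $u>0$, Eqs.~(\ref{zeta}) and (\ref{fried})--(\ref{veq}) define a smooth autonomous system for $(u,v,\zeta)$. The phase space (\ref{space}) is invariant towards the future, because $F=2E>0$ at $v=0$. The two critical points which govern the cosmological history are listed in Table~\ref{tab}. There are others, but by (c) they play no role at late times once dust is present. Below, $c$ denotes a positive constant which may change from line to line.

\begin{table}[h]
\caption{The critical points $B$ and $C$. The entries $u$, $v$ and $\Omega_\phi$ of Point~$B$ have corrections of order $\eta$.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Point & $u$ & $v$ & $w_{\rm eff}$ & Acceleration & $\Omega_\phi$ & Stability\\
\hline\hline
$B$ & $1$ & $2$ & $1/3$ & No & $\Omega_B$ & Stable without dust\\
\hline
$C$ & $s\sqrt{Z/(3Z-2)}$ & $2u/Z$ & $w_C$ & Yes & $1$ & Global attractor with dust\\
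\hline
\end{tabular}
\end{table}

{\it Point $B$}. Consider first the unbraided model (\ref{Pplus}) with radiation alone. Eqs.~(\ref{sys0}) become
\begin{align}
\frac{du}{dN}=v-2u+\frac{\delta(v-1)(2-v)}{3u}\,,\qquad
\frac{dv}{dN}=\frac{v^2-1+3\xi v^4-3u(v-1+2\xi v^3)}{u(1+6\xi v^2)}\,.
\label{rad}
\end{align}
The point $(u,v)=(1,2)$ is critical and has $\Omega_\phi=\Omega_B$. Its Jacobian matrix has trace $-1$ and determinant $(1-\Omega_B)/(1+24\xi)>0$, so it is a hyperbolic sink.

To find its basin, set $\delta=\xi=0$ in (\ref{rad}) and let $\nu=v/(2u)-1$. The system becomes that of a damped particle,
\begin{align}
\frac{d\ln u}{dN}=2\nu\,,\qquad \frac{d\nu}{dN}=-\nu-u\frac{dU}{du}\,,\qquad U=\ln u+\frac{3}{2u}-\frac{1}{4u^2}\,,
\end{align}
and $d(\nu^2+U)/dN=-2\nu^2$. The region $v>1$ is invariant. In this region $u$ increases whenever $u\leq1/2$, so it stays away from zero. Since $U\to\infty$ as $u\to\infty$, every orbit is bounded. By LaSalle's invariance principle it converges to one of the two equilibria, $(1/2,1)$ and $(1,2)$. Near the first we have $d\ln(v-1)/dN=(v+1-3u)/u>0$, so that limit is excluded. The sink thus attracts the whole region $u>0$, $v>1$.

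A hyperbolic sink, together with a compact subset of its basin, persists under small smooth changes of the vector field. We first choose $\delta$ and $\xi$ small enough that $K$ lies in the basin for (\ref{rad}) and has $M>0$. The braided system (\ref{Lhigh}) differs from (\ref{rad}) by $O(\eta)$ on compact subsets of $v>1$, so the same holds for small $\eta$. At the perturbed point Eq.~(\ref{cons}) gives $u=v/2$, hence $w_{\rm eff}=1/3$, and $\Omega_\phi=\Omega_B+O(\eta)$. This proves (b).

{\it Point $C$}. Now take any solution with dust. When $b\geq2/3$ we have $k\leq0$ and $F<0$, so $v$ is bounded towards the future. Since $\rho$ and $V$ do not increase, (\ref{fried}) shows that $H$ is bounded as well, and the solution exists for all future times. From $d(V^{-1/2})/dt=v$ we get $V\geq c/t^2$ at late times, and thus $\tau\to\infty$. Since $u\geq\Theta_m\geq c$, also $N\to\infty$.

We show first that the solution cannot remain in $v\geq v_2$. Define
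\begin{align}
A(v)=\int_0^vb\,dv\,,\qquad W=a^{3/2}\sqrt V\,(2u-A)\,.
\end{align}
As $b$ is nondecreasing, $0\leq A\leq vb$, and so $W\geq2a^{3/2}\sqrt V\,\Theta>0$. Eq.~(\ref{acc}) gives
\begin{align}
\frac{dW}{dt}=-a^{3/2}V\left(P-vA+\tfrac32uA+wM\right).
\end{align}
For $v\geq v_2$ we have $P-vA\geq c$ (see the Appendix). The presence of dust implies $3H^2\geq\rho_{\rm dust}\propto a^{-3}$, and hence $a^{3/2}\geq ct$ at late times. If the solution stayed in $v\geq v_2$, we would have $dW/dt\leq-c/t$. Then $W$ would become negative, which is impossible.

The solution therefore reaches $v<v_2$. On the compact interval $[v_a,v_2]$ we have $r>1$ and $k\leq1$, so that $\Theta-\Theta_0\geq c\,\Theta$ by (\ref{z}). The ratio $q/\Theta$ is bounded there. Eqs.~(\ref{veq}) and (\ref{qF}) then give $dv/d\tau\leq-c$ for every state in this interval. The solution enters $v<v_a$ in a finite time and never leaves it.

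From then on the Lagrangian is (\ref{Llow}). This is a canonical field with an exponential potential of slope $\lambda=2/\sqrt Z$, so that $\lambda^2=3(1+w_C)$. We use the variables of \cite{CLW}, $x=\sqrt Z\,v/(\sqrt6\,u)$ and $y=s/(\sqrt3\,u)$, with $\Omega_m=1-x^2-y^2$ and $x_C=\lambda/\sqrt6<1$. Eqs.~(\ref{sys0}) yield a monotone function of a standard type \cite{WE},
\begin{align}
\frac{d}{dN}\ln\frac{y}{1-x_Cx}=\frac{3(x-x_C)^2+\frac32(w-w_C)\,\Omega_m}{1-x_Cx}\geq0\,.
\end{align}
The logarithm is bounded above, and $w-w_C>1/3$. Hence $(x-x_C)^2$ and $\Omega_m$ are integrable in $N$. Their derivatives are bounded, so both tend to zero. The solution converges to Point~$C$, where $w_{\rm eff}=\lambda^2/3-1=w_C$. This proves (c).

{\it The trajectory from $B$ to $C$}. In the three dimensional system, Point~$B$ lies at $\zeta=0$ and has one further eigenvalue, equal to $1$ by (\ref{zeta}). Its unstable manifold is a curve, and $\Gamma$ is the branch with $\zeta>0$.

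Since $B$ is a hyperbolic sink at $\zeta=0$, there are $\zeta_0>0$, $\gamma>0$ and a neighborhood of $B$ in the $(u,v)$ plane with two properties. For $\zeta\leq\zeta_0$ the neighborhood traps solutions. Inside it, the distance between two solutions with the same $\zeta$ decays at least as $a^{-\gamma}$, in a norm adapted to the Jacobian matrix. For small $a_i/a_{\rm eq}$, solutions starting in $K$ enter this neighborhood within a bounded number of e-folds. Their distance from $\Gamma$ is therefore $O((a_i/a_{\rm eq})^\gamma)$ at any fixed $\zeta\leq\zeta_0$. By continuous dependence the same holds on any later finite interval. This proves (d).

It remains to control the matter era. Let $\Gamma_0$ be the corresponding trajectory of the unbraided model (\ref{Pplus}), followed as long as $v>v_*$. It starts at $u=1$, and we claim that $u>v_*/3$ along it. Suppose that $u=v_*/3$. If $v\leq2$, then $P_+\leq P_+(2)=\Omega_B$, and so $w_{\rm eff}\leq1/3+3\Omega_B/v_*^2<1$. If $v\geq2$, then $P_+\leq E_+$ by (\ref{plusid}), and again $w_{\rm eff}\leq1$. In both cases (\ref{sys0}) gives $du/dN\geq v-v_*>0$, which proves the claim. No blow-up occurs at finite $N$, since $du/dN\leq v$ and $E_+\leq3u^2$.

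The fraction $\Omega_\phi$ can grow only when $P_+<wE_+\leq E_+/3$. By (\ref{plusid}) this requires $1<v<2$, where $E_+\leq3\Omega_B$. Along $\Gamma_0$ we thus have
\begin{align}
\Omega_\phi\leq\frac{9\,\Omega_B}{v_*^2}<14\,\Omega_B<\epsilon\,,\qquad M=3u^2(1-\Omega_\phi)>2M_0\,,\qquad M_0\equiv\frac{1-\epsilon}{9}\,.
\label{bound}
\end{align}
Choose $a_0<a_{\rm eq}$ such that $v>3/2$ on $\Gamma_0$ for $a\leq a_0$. Neither $a_0$ nor $M_0$ depends on $r_0$ or $\eta$.

Unstable manifolds depend continuously on parameters. For small $\eta$, $\Gamma$ therefore stays close to $\Gamma_0$ until either $a=Ta_{\rm eq}$ or $v=v_2$, and up to that moment $\Omega_\phi<\epsilon$ and $M>M_0$. If $v=v_2$ is reached first, this happens at some $a>a_0$, and $v\leq v_2$ from then on. Since $V$ does not increase and $\rho$ decays no faster than $a^{-4}$, for the remaining times with $a\leq Ta_{\rm eq}$ we have
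\begin{align}
M\geq M_0\left(\frac{a_0}{Ta_{\rm eq}}\right)^4,\qquad E\leq E_1+O(\eta)\,,\qquad u=\sqrt{\frac{M+E}{3}}+O(\eta)\,.
\end{align}
It follows that $\Omega_\phi=1-M/(3u^2)<\epsilon$, provided $E_1$ and $\eta$ are small enough. We obtain this by choosing $r_0$ large and then $\eta$ small, which proves (e). The parameters are thus fixed in the order $(\delta,\xi)$, $r_0$, $\eta$. In particular, a longer matter era does not require a smaller $\Omega_B$.

Along $\Gamma$ the ratio $\rho_\phi/\rho$ is a definite function of $a/a_{\rm eq}$. When acceleration begins, the dark energy density is therefore a fixed multiple of the density at equality. This multiple depends only on the dimensionless functions $f$ and $G$. For a canonical field with slope $\lambda^2<2$, by contrast, that density is determined by the initial value of the potential.

\section{Conclusion}
\label{sec:concl}

We have shown that a radiation scaling solution and an accelerated attractor can coexist for a single scalar field with one exponential potential, with no ghost, gradient instability or superluminal propagation on the cosmological phase space. This is impossible for every unbraided scaling Lagrangian \cite{BCD}, including those of \cite{Tamanini}. It becomes possible with an arbitrarily small Galileon term, so the no-go theorem does not extend to kinetic gravity braiding.

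Each part of the Lagrangian has its own role. The polynomial part (\ref{Lhigh}) can scale with radiation but not with dust. The square root part carries the field one way to the canonical range, and the Galileon term keeps this passage subluminal. The canonical part (\ref{Llow}) drives the acceleration. The early energy fraction can be made arbitrarily small, the matter era arbitrarily long, and the final equation of state can take any value between $-1$ and $-1/3$. Stability does not depend on the thermal history, since it holds for all $\rho\geq0$ and $0\leq w\leq1$.

The result has definite limits. The Lagrangian is designed for its purpose. It has two narrow steps, and between them $f$ is tied to $G$ by the condition $z=0$. We have not studied the strong coupling scale or the radiative stability of these features. The basin of Point~$B$ contains any prescribed compact set with $u>0$ and $v>1$, but not the data with $v<v_2$, which go directly to Point~$C$. Viability is proved only on flat FRW backgrounds with $\dot\phi\geq0$. The restriction on the sign is unavoidable: $b'$ is odd in $v$, so $q>0$ can hold at large $\Theta$ for both signs only if $b'=0$. Inhomogeneous backgrounds, on which braided fields can develop instabilities \cite{Creminelli}, are not covered. Finally, the models were not built to cross the phantom barrier, and they have not been fitted to observations.

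\appendix
\section{}

This appendix derives (\ref{cs}) and gives the estimates used for $v\geq v_2$.

For $\mathcal L_\phi=\mathcal K(\phi,X)-G(\phi,X)\Box\phi$ with a minimally coupled perfect fluid, the no-ghost condition is $D=\alpha_K+\frac32\alpha_B^2>0$. The speed of sound is given by Eq.~(3.13) of \cite{BS}, which reduces to
\begin{align}
H^2Dc_s^2=-(2-\alpha_B)\left(\dot H-\tfrac12H^2\alpha_B\right)+H\dot\alpha_B-(1+w)\rho\,,
\label{BSformula}
\end{align}
with
\begin{align}
H\alpha_B&=2\dot\phi XG_X\,,\nonumber\\
H^2\alpha_K&=2X\left(\mathcal K_X+2X\mathcal K_{XX}-2G_\phi-2XG_{\phi X}\right)+12\dot\phi XH\left(G_X+XG_{XX}\right).
\end{align}
For (\ref{L}) we have $2XG_X=G_\phi=b$, $\partial_X=(Vv)^{-1}\partial_v$ and $\mathcal K_X+2X\mathcal K_{XX}=P''$. Therefore
\begin{align}
H\alpha_B=\dot\phi\,b\,,\qquad H^2D=\dot\phi^2\left(P''-2b-vb'+3ub'+\tfrac32b^2\right)=Vv^2q\,.
\end{align}
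Put $h=H\alpha_B=\sqrt V\,vb$. Using $-2\dot H=(1+w)\rho+\rho_\phi+p_\phi$, the right hand side of (\ref{BSformula}) becomes $\rho_\phi+p_\phi+\dot h+Hh-h^2/2$. From (\ref{rhop}) and (\ref{defs}),
\begin{align}
\frac{\rho_\phi+p_\phi}{V}&=v\Pi+v^2b+3\Theta vb-b\frac{dv}{d\tau}\,,\nonumber\\
\frac{\dot h}{V}&=-v^2b+(b+vb')\frac{dv}{d\tau}\,,\qquad \frac{Hh-h^2/2}{V}=\Theta vb\,.
\end{align}
The sum of these three expressions is $v(\Pi+4\Theta b+b'\,dv/d\tau)$, which gives (\ref{cs}).

Now let $v\geq v_2$, where $b=\eta v^2$ and $P=P_++\alpha+\beta v$. The constants $c_1,c_2,c_3>0$ below do not depend on $\eta$, which is taken sufficiently small. On $[v_*,\infty)$ the ratios $P_+/v^4$ and $P_+'/v^3$ are continuous and positive, with positive limits at infinity. Since $A\leq\eta v^3/3$, it follows that
\begin{align}
\Pi=P_+'+\beta-2\eta v^3+\tfrac32vb^2>0\,,\qquad P-vA\geq P_+-|\alpha|-|\beta|v-\tfrac13\eta v^4\geq c_1\,.
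\end{align}
With $Q=v^2+b^2$, the definitions (\ref{defs}) give
\begin{align}
e-\frac\Pi v&=\frac{2\delta-\beta}{v}+(8\delta\xi-2\eta)v^2+3b^2\geq c_2Q\,,\nonumber\\
E&=E_+-\alpha-v^2b+\tfrac34v^2b^2\leq c_3v^2Q\leq c_3Q^2\,.
\end{align}
In particular $e>c_2Q>0$, and
\begin{align}
ve^2-\Pi e-2Eb'=v\left[e\left(e-\frac\Pi v\right)-4\eta E\right]\geq v\left(c_2^2-4c_3\eta\right)Q^2>0\,.
\end{align}
Lastly, $E-\frac34v^2b^2$ is positive at $v_2$ by (\ref{close}), and its derivative is $v(P_+''-4\eta v^2)>0$. Thus $E>\frac34v^2b^2$ for all $v\geq v_2$, and all the hypotheses of Criterion~I hold.

\end{document}
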